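\documentclass[11pt]{amsart}
\usepackage{amssymb}
\calclayout
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\la{\lambda}
\def\mfs{\mathfrak s}
\def\mft{\mathfrak t}
\def\mfu{\mathfrak u}
\def\mfv{\mathfrak v}
\def\bw{{\mathbf w}}
\def\End{{\rm End}}
\def\tr{{\rm tr}}
\def\Pf{{\rm Pf}}
\def\OO{{\rm O}}
\def\SO{{\rm SO}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title[Orthogonal invariants and Brauer's centralizer algebras]{Orthogonal invariants over $\Z$ and cellularity of Brauer's centralizer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

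\begin{document}

\begin{abstract}
We prove the first fundamental theorem of invariant theory for orthogonal and special orthogonal groups over every commutative ring, and in particular in characteristic $2$. The invariants of vectors are generated by norms, inner products, and traces of products of distinct vectors on a spin module. For the orthogonal group, these traces are Pfaffians divided by powers of $2$. We also determine the integral form of Brauer's centralizer algebra in even dimension. It is spanned by Brauer diagrams that may have one additional large block, and it is cellular.
\end{abstract}
\maketitle

\section{Introduction}

A cellular basis, in the sense of Graham and Lehrer \cite{GL}, allows an algebra to be studied over $\Z$ and over all fields at once. The Brauer algebra is a basic example, and Geetha and Goodman \cite{GG} extended its cellular structure to Brauer algebras with labeled strands. Brauer \cite{Brauer} introduced his algebra to describe the centralizer of an orthogonal group on tensor space. For that purpose, however, it is the correct integral form only away from the prime $2$. The purpose of this paper is to find the correct form at $2$.

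The question belongs to invariant theory. Weyl's first fundamental theorem \cite{Weyl} says that over $\C$ the orthogonal invariants of vectors are generated by inner products. De Concini and Procesi \cite{DP} proved this over fields of characteristic different from $2$. The centralizer theorem over infinite fields of odd characteristic is due to Doty and Hu \cite{DH}, and Bowman, Enyang and Goodman \cite{BEG} gave cellular bases for the image of the Brauer algebra.

For the group of a quadratic form in characteristic $2$, Weyl's theorem is false. Domokos and Frenkel \cite{DF1, DF2} studied this case. They showed that the expected invariants suffice when there are few vectors, and they used Pfaffians to construct indecomposable invariants of arbitrarily high degree. To our knowledge, no system of generators valid in all dimensions has been found.

Our first main theorem (Theorem \ref{theorem FFT}) supplies one. Let $q$ be the split quadratic form of rank $n$, let $B$ be its polarization, and let $m = \lfloor n/2 \rfloor$. Over any commutative ring, the orthogonal invariants of vectors $v_1, \dots, v_N$ are generated by the $q(v_i)$, the $B(v_i, v_j)$, and the integral polynomials
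$$
\frac{1}{2^{k-m}} \, \Pf\big(B(v_i, v_j)\big)_{i<j \text{ in } I}, \qquad I \subseteq \{1, \dots, N\}, \quad |I| = 2k > n.
$$
Together with $1$, these divided Pfaffians even generate the invariants as a module over the subalgebra generated by the quadratic ones. In characteristic $2$, none of them can be omitted. We prove the corresponding statement for special orthogonal groups as well, and we give an explicit basis of the invariants when $n$ is even.

Our second main theorem (Theorem \ref{theorem centralizer}) concerns the centralizer of the orthogonal group on the $r$--th tensor power, for $n = 2m$. Over any ring, the centralizer is spanned by set partitions of $2r$ vertices into pairs and at most one larger block, and it is cellular. In characteristic $2$, the Brauer algebra maps onto it only when $r \le m$.

The proofs rest on a triangular family of invariants, built one step at a time along paths of Young diagrams. This is the ``light leaves" method of Libedinsky \cite{Lib} and Elias \cite{Elias}; Bodish and Wu \cite{BW} applied it to orthogonal groups when $2$ is invertible. The new point is to store the first column of the Young diagram in the Clifford algebra. This removes every factor of $2$ from the leading coefficients. We also use Littelmann's path model, and good filtrations in the manner of Donkin \cite{Donkin}.

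\section{Preliminaries}

\subsection{Orthogonal groups} \label{subsection groups}
Let $m \ge 1$. Let $V_{2m}$ be the free abelian group with basis $e_1, \dots, e_m$, $f_1, \dots, f_m$ and quadratic form
$$
q\Big(\sum_i x_i e_i + y_i f_i\Big) = \sum_i x_i y_i.
$$
Put $B(u,v) = q(u+v) - q(u) - q(v)$. In $V_{2m+2}$, let $u_0 = e_{m+1} - f_{m+1}$, so that $q(u_0) = -1$. Let $V_{2m+1}$ be the orthogonal complement of $u_0$; its form is $x_0^2 + \sum_{i \le m} x_i y_i$.

Write $V = V_n$, where $n \ge 2$, and $m = \lfloor n/2 \rfloor$. Let $\OO(V)$ be the group scheme over $\Z$ of linear maps preserving $q$. It is flat, and it contains the split reductive group scheme $\SO(V)$; see \cite{Conrad}, Appendix C. If $n$ is even, then $\OO(V) = \SO(V) \rtimes \langle \sigma \rangle$, where $\sigma$ interchanges $e_m$ and $f_m$ and fixes the other basis vectors. If $n$ is odd, then $\OO(V) = \mu_2 \times \SO(V)$.

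Invariants are always those of the group scheme. Over an algebraically closed field they are the invariants of the group of rational points, with one exception: when $n$ is odd and the characteristic is $2$, the points of $\OO(V)$ are those of $\SO(V)$. By flatness, a polynomial with integer coefficients is invariant as soon as it is invariant under the complex points.

For a commutative ring $K$, let $K[V^N]$ be the ring of polynomials in the coordinates of vector variables $v_1, \dots, v_N$. Let $P \subseteq \Z[V^N]$ be the subring generated by the $q(v_i)$ and the $B(v_i, v_j)$.

\subsection{Spin modules and traces}
Suppose that $n = 2m$. Let $S$ be the exterior algebra over $\Z$ on $\xi_1, \dots, \xi_m$. Let $e_i$ act on $S$ as multiplication by $\xi_i$, and let $f_i$ act as the odd derivation $\partial/\partial \xi_i$. Then
\begin{equation} \label{equation Clifford}
v^2 = q(v), \qquad uv + vu = B(u,v),
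\end{equation}
and $\End(S)$ is the Clifford algebra of $V$. Let $S^+$ be the span of the monomials of degree congruent to $m$ modulo $2$, and $S^-$ the span of the others. Let $p_\pm$ be the corresponding projections, so that $v p_\pm = p_\mp v$. For $X \in \End(S)$, put $\tr^\pm(X) = \tr(p_\pm X)$.

An element $g$ of $\OO(V)(\C)$ acts on the complex Clifford algebra by an automorphism, and it multiplies $p_+ - p_- = \prod_i (e_i f_i - f_i e_i)$ by $\det g$. Hence the trace of a product of vector variables is $\OO(V)$--invariant. The two half traces $\tr^\pm$ of such a product are $\SO(V)$--invariant, and $\sigma$ interchanges them.

If $n = 2m+1$, let $S$ be the module $S^+$ of $V_{2m+2}$, on which $v \in V$ acts as $v u_0$. Since $(u u_0)(v u_0) = uv$ for $u, v \in V$, the relations \eqref{equation Clifford} still hold. Traces on $S$ are $\SO(V)$--invariant, because $\SO(V)(\C)$ is the stabilizer of $u_0$ in $\SO(V_{2m+2})(\C)$. For both parities of $n$, the rank of $S$ is $2^m$.

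\begin{notation}
For $I = \{i_1 < \dots < i_k\} \subseteq \{1, \dots, N\}$, put
$$
\tau_I = \tr(v_{i_1} \cdots v_{i_k}), \qquad \text{and, if $n$ is even,} \qquad \tau_I^+ = \tr^+(v_{i_1} \cdots v_{i_k}).
$$
These polynomials have integer coefficients. We write $\Pf_I$ for the Pfaffian of the skew--symmetric matrix whose entries above the diagonal are the $B(v_i, v_j)$, for $i < j$ in $I$.
\end{notation}

\begin{lemma} \label{lemma traces} \mbox{}
\begin{enumerate}
\item If $|I| = 2k$, then $\tau_I = 2^{m-k}\, \Pf_I$.
\item Let $n = 2m$, and let $X$ be any product of the variables $v_i$, with repetitions allowed. Then
$$
\tr^\pm(X) \in P + \sum_{|I| \ge n} P \tau_I^+, \qquad \tr(X) \in P + \sum_{|I| > n} P \tau_I,
$$
where the sums are over sets $I$ of even size.
\end{enumerate}
\end{lemma}

\begin{proof}
Move the first factor past all the others by \eqref{equation Clifford}, and use cyclicity of the trace. This gives
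$$
2 \tau_I = \sum_{j = 2}^{2k} (-1)^j B(v_{i_1}, v_{i_j}) \, \tau_{I \setminus \{i_1, i_j\}}.
$$
Since $\tau_\emptyset = 2^m$, part (1) follows from the row expansion of the Pfaffian.

For part (2), products of odd length have zero half traces, and $\tr^-(vY) = \tr^+(Yv)$. By \eqref{equation Clifford}, every product is a $P$--linear combination of strictly increasing products. Part (1) gives $\tau_I \in P$ for $|I| \le n$. It remains to see that $\tau_I^+ \in P$ for $|I| = 2k < n$.

In a product of $2k$ basis vectors, some index $i$ occurs at most once. If it occurs once, the matrix of the product has zero diagonal. If it does not occur, the product commutes with the invertible element $e_i + f_i$, which interchanges $S^+$ and $S^-$. In both cases $\tr^+$ and $\tr^-$ agree. Thus $\tau_I^+ = 2^{m-1-k}\, \Pf_I \in P$.
\end{proof}

\begin{example}
Let $n = 2$, write $v_j = (x_j, y_j)$, and put $B_{ij} = B(v_i, v_j)$. Then
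$$
\tau_{\{1,2,3,4\}} = x_1 y_2 x_3 y_4 + y_1 x_2 y_3 x_4 = \tfrac12 (B_{12}B_{34} - B_{13}B_{24} + B_{14}B_{23}).
$$
\end{example}

\subsection{Words and paths}
In this subsection $n = 2m$. We call the basis vectors of $V$ {\em letters}, and order them by
$$
f_1 < f_2 < \dots < f_m < e_m < \dots < e_2 < e_1.
$$
Words of equal length are ordered lexicographically, reading from the left. Let $\eta_1, \dots, \eta_m$ be the standard basis of $\Z^m$. The {\em weight} of $e_i$ is $\eta_i$, and that of $f_i$ is $-\eta_i$. A weight $\la$ is {\em dominant} if $\la_1 \ge \dots \ge \la_{m-1} \ge |\la_m|$. In that case $[\la]$ denotes the Young diagram with rows $\la_1, \dots, \la_{m-1}, |\la_m|$, and $L(\la)$ the irreducible complex representation of $\SO(V)$ with highest weight $\la$.

\begin{definition}
A {\em path} is a word $\pi = \pi_1 \cdots \pi_\ell$ such that the weight $\la^k$ of $\pi_1 \cdots \pi_k$ is dominant for every $k$. It is {\em closed} if $\la^\ell = 0$. A {\em row} is a weakly increasing word that does not contain both $e_m$ and $f_m$. For a sequence $d = (d_1, \dots, d_N)$ of nonnegative integers, a {\em $d$--standard path} is a closed path that is a concatenation of rows of lengths $d_1, \dots, d_N$.
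\end{definition}

Each step of a path adds a box to the Young diagram or removes one. The element $\sigma$ acts on words, and it preserves the set of paths and the set of $d$--standard paths. It fixes $\pi$ if and only if $\la^k_m = 0$ for all $k$.

Let $Q_j$ be the component of degree $j$ of $\Z[V]/(q)$. If $m \ge 2$, then $\C \otimes Q_j \cong L(j\eta_1)$. The weight $\eta_1$ is minuscule, so the Lakshmibai--Seshadri paths of shape $j \eta_1$ are the rows of length $j$. Littelmann's tensor product rule \cite{Littelmann} therefore gives the following. For $m = 1$ the statement is immediate, as $\SO(V)$ is a torus.

\begin{proposition}[\cite{Littelmann}] \label{proposition Littelmann}
The multiplicity of $L(\la)$ in $\C \otimes V^{\otimes r}$ is the number of paths of length $r$ and weight $\la$. The dimension of the space of $\SO(V)$--invariants in $\C \otimes Q_{d_1} \otimes \cdots \otimes Q_{d_N}$ is the number of $d$--standard paths.
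\end{proposition}

\subsection{Change of rings}

\begin{lemma} \label{lemma good filtration}
Let $n = 2m$, let $K$ be an algebraically closed field, and let $G = \SO(V)_K$. Then $H^i(G, K[V^N]) = 0$ for $i > 0$. In each multidegree, the dimension of $K[V^N]^G$ is independent of $K$.
\end{lemma}

\begin{proof}
For $m = 1$ the group is a torus and the claim is clear. For $m \ge 2$, the projective quadric $q = 0$ is a partial flag variety of $G$, and $K \otimes Q_j$ is the space of sections of $\mathcal O(j)$ on it. Thus $K \otimes Q_j$ is the induced module $H^0(j \eta_1)$. Each multihomogeneous component of $K[V^N]$ is filtered by tensor products of these modules. It therefore has a good filtration, by the theorem of Donkin and Mathieu on tensor products (\cite{Jantzen}, II.4.21).

A module with a good filtration has no higher cohomology. The dimension of its invariants is the number of factors $H^0(0)$ in the filtration, which is determined by its character (\cite{Jantzen}, II.4.13 and II.4.16).
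\end{proof}

\begin{lemma} \label{lemma base change}
Let $G$ be a flat affine group scheme over $\Z$, let $X$ be a $G$--module that is free of finite rank, and let $M$ be a subgroup of $X^G$. Suppose that $M$ spans $(K \otimes X)^G$ for every algebraically closed field $K$. Then $M = X^G$, and $(K \otimes X)^G = K \otimes X^G$ for every commutative ring $K$.
\end{lemma}

\begin{proof}
The group $X^G$ is the kernel of a map $\partial : X \to X \otimes \Z[G]$ of torsion free groups, so it is a direct summand of $X$. The hypothesis gives $M + pX^G = X^G$ for every prime $p$, whence $M = X^G$. It also shows that the kernel of $\partial$ modulo $p$ is $X^G/pX^G$. So the cokernel of $\partial$ is torsion free, hence flat, and the formation of the kernel commutes with every base change.
\end{proof}

\subsection{Cellular algebras}
Let $E$ be an algebra over a commutative ring, with an anti--involution $*$. A {\em cellular basis} of $E$ \cite{GL} is a basis $\{c^\gamma_{\mfs, \mft}\}$, where $\gamma$ runs over a finite partially ordered set and $\mfs, \mft$ over a finite set depending on $\gamma$, such that $(c^\gamma_{\mfs,\mft})^* = c^\gamma_{\mft,\mfs}$ and
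$$
a \, c^\gamma_{\mfs,\mft} \equiv \sum_{\mfu} r_a(\mfu, \mfs) \, c^\gamma_{\mfu,\mft} \qquad (a \in E).
$$
The congruence is modulo the span of the basis elements with upper index greater than $\gamma$, and the coefficients must not depend on $\mft$. This is called strict cellularity in \cite{GG}.

\section{Multilinear invariants}

Throughout this section $n = 2m$. We will prove the following theorem.

\begin{theorem} \label{theorem triangular}
To each closed path $\pi$ of length $\ell$ one can attach a multilinear form $b_\pi(v_1, \dots, v_\ell)$ with these properties.
\begin{enumerate}
\item $b_\pi$ is a $\Z$--linear combination of terms, each of which is a product of inner products $B(v_i, v_j)$ and at most one half trace of a product of the variables.
\item $b_\pi(\pi) = \pm 1$, and $b_\pi(\bw) = 0$ for every word $\bw > \pi$.
\item $\sigma b_\pi = b_{\sigma \pi}$. If $\sigma \pi = \pi$, then $b_\pi$ is a polynomial in the inner products.
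\end{enumerate}
\end{theorem}

\subsection{The construction}
We work with two kinds of expressions in vector variables. Each is a $\Z$--linear combination of terms in which every variable occurs exactly once.
\begin{itemize}
\item In a {\em scalar expression}, the terms are as in part (1) of the theorem.
\item In an {\em operator expression}, each term is a product of inner products, one of $1, p_+, p_-$, and a product in $\End(S)$ of the remaining variables.
\end{itemize}
Since $vp_\pm = p_\mp v$, operator expressions can be multiplied on either side by $p_\pm$ or by new variables. The trace of an operator expression is a scalar expression.

Fix $\pi$, with partial weights $\la^0 = 0, \la^1, \dots, \la^\ell = 0$. Let $k_0$ be the last $k$ such that $\la^k_m \ne 0$, and call step $k$ {\em early} if $k \le k_0$. If there is no such $k$, then no step is early.

We define expressions $\Phi_k$ recursively. They involve $v_1, \dots, v_k$ and auxiliary variables $w_{ic}$, indexed by boxes $(i,c)$ in row $i$ and column $c$.
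\begin{itemize}
\item After an early step, $\Phi_k$ is an operator expression, with an auxiliary variable for each box of $[\la^k]$ {\em outside the first column}.
\item After any other step, $\Phi_k$ is a scalar expression, with an auxiliary variable for every box of $[\la^k]$.
\end{itemize}
We begin with $\Phi_0 = 1$, taken to be the identity operator if there are early steps.

Suppose that step $k$ adds or removes the box $(h,c)$. Write $v = v_k$, $\Phi = \Phi_{k-1}$ and $w_i = w_{ic}$. We display only the auxiliary variables of column $c$. If the step is early and $c = 1$, we use the following rules.
\begin{itemize}
\item[(a)] If the box is added, then $\Phi_k = \Phi v$ when $h < m$, and $\Phi_k = p_\kappa \Phi v$ when $h = m$. Here $\kappa$ is the sign of $\la^k_m$.
\item[(b)] If the box is removed, then $\Phi_k = v \Phi - (-1)^h \Phi v$.
\end{itemize}
For all other steps we use these rules.
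\begin{itemize}
\item[(c)] If the box is added and $h < m$, then
$$
\Phi_k = \sum_{j=1}^h (-1)^{h-j} B(v, w_j) \, \Phi(w_1, \dots, \widehat{w_j}, \dots, w_h).
$$
\item[(d)] If the box is added and $h = m$, then
$$
\Phi_k = \sum_{j=1}^m (-1)^{m-j} \, v \, w_j \, \Phi(w_1, \dots, \widehat{w_j}, \dots, w_m).
$$
\item[(e)] If the box is removed, then $\Phi_k = \Phi(w_1, \dots, w_{h-1}, v)$.
\end{itemize}
In case (d) we have $\la_m^k \ne 0$, so the step is early, $c \ge 2$, and $\Phi$ is an operator expression.

Finally, the first column of $[\la^{k_0}]$ has height $m$. Before applying the rule for step $k_0 + 1$, we replace $\Phi_{k_0}$ by the scalar expression
\begin{equation} \label{equation conversion}
\tr(w_{m1} \cdots w_{21} w_{11} \, \Phi_{k_0}).
\end{equation}
We put $b_\pi = \Phi_\ell$.

\subsection{The leading term}
For a dominant weight $\la$, put $a_i = e_i$ for $i < m$. Put $a_m = e_m$ if $\la_m > 0$, and $a_m = f_m$ if $\la_m < 0$; we will not need $a_m$ when $\la_m = 0$. The $a_i$ are isotropic and mutually orthogonal. Let $a_i^*$ be the letter with $B(a_i, a_i^*) = 1$.

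If column $c$ of $[\la]$ has height $h$, put
$$
D_c(\la) = \det\big(B(a_i, w_{jc})\big)_{1 \le i, j \le h}.
$$
If the first column has height $h$, put $X(\la) = a_1 \cdots a_h \in \End(S)$. Empty determinants and products equal $1$.

\begin{lemma} \label{lemma leading term}
Substitute $v_j = \pi_j$ for $j < k$. If $v_k$ is a letter greater than $\pi_k$, then $\Phi_k = 0$. If $v_k = \pi_k$, then
$$
\Phi_k = \pm X(\la^k) \prod_{c \ge 2} D_c(\la^k) \quad \text{if step $k$ is early,} \qquad
\Phi_k = \pm \prod_{c \ge 1} D_c(\la^k) \quad \text{otherwise.}
$$
\end{lemma}

\begin{proof}
We use induction on $k$. The letters $a_i$ refer to whichever of $\la^{k-1}$ and $\la^k$ has the larger diagram. We begin with two observations.

If the box $(h,c)$ is added, then $\pi_k = a_h$. The letters greater than $\pi_k$ are $a_1, \dots, a_{h-1}$, together with $e_m$ in the single case that $h = m$ and $a_m = f_m$.

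If the box is removed, then $\pi_k = a_h^*$. Every letter greater than $\pi_k$ is then orthogonal to all of $a_1, \dots, a_h$, while $B(\pi_k, a_i) = \delta_{ih}$.

{\em Rule} (a). The product $a_1 \cdots a_{h-1} v$ vanishes for $v = a_i$ with $i < h$, and equals $X(\la^k)$ for $v = a_h$. This settles the case $h < m$. For $h = m$, observe also that $e_1 \cdots e_{m-1} e_m$ has image in $S^+$, and $e_1 \cdots e_{m-1} f_m$ has image in $S^-$. So $p_\kappa$ preserves the product with last factor $a_m$ and kills the other one.

{\em Rule} (b). For $X = a_1 \cdots a_h$ we have
$$
vX - (-1)^h X v = \sum_i (-1)^{i-1} B(v, a_i) \, a_1 \cdots \widehat{a_i} \cdots a_h,
$$
and the claim follows from the second observation.

{\em Rule} (c). This is the expansion, along the last row, of the determinant whose rows correspond to $a_1, \dots, a_{h-1}, v$. The claim follows from the first observation.

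{\em Rule} (d). The first column has height $m$, so $X = X(\la^{k-1}) = a_1 \cdots a_m$. If $v$ is one of the $a_i$, then $vX = 0$, and therefore $v w X = B(v,w) X$ for all $w$. For these $v$ the computation is the same as for rule (c).

It remains to consider $a_m = f_m$ and $v = e_m$. Then $e_m w X = 0$ whenever $w$ is one of $e_1, \dots, e_m, f_m$. Hence, for all $w$,
$$
e_m w X = \sum_{i < m} B(e_i, w) \, e_m f_i X.
$$
The $i$--th summand contributes to $\Phi_k$ a multiple of the determinant whose rows correspond to $e_1, \dots, e_{m-1}, e_i$. This determinant is zero.

{\em Rule} (e). The last column of the matrix defining $D_c$ is replaced by $(B(a_i, v))_i$. The claim follows from the second observation.

{\em The replacement} \eqref{equation conversion}. We must check that
$$
\tr(w_m \cdots w_1 \, a_1 \cdots a_m) = \det\big(B(a_i, w_j)\big).
$$
By multilinearity we may take the $w_j$ to be letters. Both sides vanish unless the weights of the $w_j$ and the $a_i$ add up to zero. That happens only when the $w_j$ are $a_1^*, \dots, a_m^*$ in some order. These letters anticommute, so it is enough to take $w_j = a_j^*$. The product is then $\prod_i a_i^* a_i$, a projection of rank one, and both sides equal $1$.
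\end{proof}

\noindent
{\em Completion of the proof of Theorem \ref{theorem triangular}.}
Property (1) holds by construction. Lemma \ref{lemma leading term} gives $b_\pi(\pi) = \pm 1$. Let $\bw > \pi$, and let $k$ be the first position at which the two words differ. By the lemma, $\Phi_k$ vanishes on $\bw$, identically in the auxiliary variables. All the later rules are linear in $\Phi$, so $b_\pi(\bw) = 0$.

The construction for $\sigma \pi$ differs from that for $\pi$ only by interchanging $p_+$ and $p_-$ in rule (a). Hence $b_{\sigma \pi} = \sigma b_\pi$. If $\sigma \pi = \pi$, no step is early and only rules (c) and (e) are used. \qed

\section{The first fundamental theorem}

In this section we will prove the following theorem.

\begin{theorem} \label{theorem FFT}
Let $V = V_n$ with $n \ge 2$, let $G$ be $\OO(V)$ or $\SO(V)$, and let $K$ be any commutative ring. Then $K[V^N]^G = K \otimes \Z[V^N]^G$. As a module over $K \otimes P$, this ring is generated by $1$ and the following polynomials, where $I \subseteq \{1, \dots, N\}$.
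\begin{enumerate}
\item For $G = \OO(V)$: the $\tau_I = 2^{m - |I|/2}\, \Pf_I$, with $|I|$ even and $|I| > n$.
\item For $G = \SO(V)$ and $n$ even: the $\tau_I^+$, with $|I|$ even and $|I| \ge n$.
\item For $G = \SO(V)$ and $n$ odd: the $\tau_I$, with $|I| \ge n$.
\end{enumerate}
If $K$ is a field of characteristic $2$ and $G \ne \SO(V_2)$, then none of the listed polynomials is a polynomial in invariants of smaller degree.
\end{theorem}

\subsection{A basis of the invariants in even dimension}
Let $n = 2m$. For a $d$--standard path $\pi$, let $b_{d, \pi} \in \Z[V^N]$ be obtained from $b_\pi$ by setting the first $d_1$ arguments equal to $v_1$, the next $d_2$ equal to $v_2$, and so on. For a sequence $\alpha$ of $N$ nonnegative integers, put $q^\alpha = \prod_j q(v_j)^{\alpha_j}$.

\begin{proposition} \label{proposition basis}
For every commutative ring $K$, the polynomials $q^\alpha \, b_{d,\pi}$, for all $\alpha$, all $d$, and all $d$--standard paths $\pi$, form a basis of $K[V^N]^{\SO(V)}$.
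\end{proposition}

\begin{proof}
Let $\bw$ be a word divided into segments of lengths $d_1, \dots, d_N$. Let $x^{\bw}$ be the monomial in which each letter of the $j$--th segment contributes the corresponding coordinate of $v_j$. Call $\bw$ {\em reduced} if all its segments are rows. The ring $\Z[V]$ is free over $\Z[q]$ on the monomials not divisible by $x_m y_m$. Hence the products $q^\alpha x^{\bw}$ with $\bw$ reduced form a basis of $\Z[V^N]$.

Suppose that $\bw$ is not reduced. We can reduce $x^{\bw}$ modulo the ideal generated by the $q(v_j)$ by two operations. The first sorts a segment into increasing order. The second uses $x_m y_m \equiv -\sum_{i<m} x_i y_i$ to replace a pair $f_m, e_m$ in a sorted segment by a pair $f_i, e_i$ with $i < m$, and then sorts again. Each operation that changes the word makes it lexicographically smaller. So $x^{\bw}$ is congruent to a $\Z$--linear combination of monomials $x^{\bw'}$, with $\bw'$ reduced and $\bw' < \bw$.

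Now $b_{d,\pi} = \sum_{\bw} b_\pi(\bw) x^{\bw}$. By Theorem \ref{theorem triangular}(2), the element $q^\alpha b_{d,\pi}$ equals $\pm q^\alpha x^\pi$ plus a combination of basis elements $q^\beta x^{\bw'}$, in which either $\beta = \alpha$ and $\bw' < \pi$, or $\sum \beta_j > \sum \alpha_j$. Consequently, in each multidegree, the $q^\alpha b_{d,\pi}$ form part of a $\Z$--basis of the polynomials of that multidegree.

As an $\SO(V)$--module, $\C[V] \cong \C[q] \otimes \bigoplus_j Q_j$. So, by Proposition \ref{proposition Littelmann}, the number of our elements in each multidegree is the dimension of the complex invariants. By Lemma \ref{lemma good filtration}, they span the invariants over every algebraically closed field. Lemma \ref{lemma base change} finishes the proof.
\end{proof}

\begin{lemma} \label{lemma even case}
The assertions of Theorem \ref{theorem FFT} about base change and generation hold for even $n$.
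\end{lemma}

\begin{proof}
For $\SO(V)$, combine Proposition \ref{proposition basis}, Theorem \ref{theorem triangular}(1) and Lemma \ref{lemma traces}(2).

By Theorem \ref{theorem triangular}(3), the element $\sigma$ permutes the basis in Proposition \ref{proposition basis}. Therefore, over any $K$, the orbit sums form a basis of the $\OO(V)$--invariants. A basis element fixed by $\sigma$ lies in $P$. Any other orbit sum has the form $q^\alpha(b_{d,\pi} + \sigma b_{d,\pi})$. Since $\tr^+ + \tr^- = \tr$, this is a $P$--linear combination of $1$ and of traces of products of the variables. Lemma \ref{lemma traces}(2) applies again.
\end{proof}

\subsection{Odd dimension}

\begin{lemma} \label{lemma odd case}
The assertions of Theorem \ref{theorem FFT} about base change and generation hold for odd $n$.
\end{lemma}

\begin{proof}
The $\OO(V)$--invariants are the $\SO(V)$--invariants of even degree, so it suffices to treat $\SO(V)$. By Lemma \ref{lemma base change} we may assume that $K$ is an algebraically closed field. We work over $K$, and put $W = V_{n+1}$ and $H = \SO(W)$.

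Let $R = K[W^{N+1}]$, with vector variables $v_1, \dots, v_N, u$ in this order. Consider the invariants
$$
g_0 = q(u) + 1, \qquad g_j = B(u, v_j) \quad (1 \le j \le N).
$$
The quadric $Z = \{u : q(u) = -1\}$ is smooth and irreducible, and $R_j = R/(g_0, \dots, g_j)$ is the coordinate ring of a vector bundle over $Z$. In particular, $g_0, \dots, g_N$ is a regular sequence. Putting $R_{-1} = R$, we have exact sequences of $H$--modules
$$
0 \to R_{j-1} \xrightarrow{\ g_j\ } R_{j-1} \to R_j \to 0.
$$
By Lemma \ref{lemma good filtration} and induction on $j$, each $R_j$ has no higher cohomology, and $R^H \to R_N^H$ is surjective.

By Witt's theorem, $\OO(W)$ is transitive on $Z$. So is $H$, because $u_0$ is fixed by the reflection in $e_{m+1} + f_{m+1}$, which is not in $H$. The Lie algebra of $H$ contains the maps $w \mapsto B(w,a) b - B(w,b) a$. Taking $B(u_0, a) = 1$ and $b \in u_0^\perp$, we see that the orbit map $H \to Z$ at $u_0$ is separable.

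It follows that the bundle with coordinate ring $R_N$ is the homogeneous bundle on $Z$ with fiber $V^N$ over $u_0$. The stabilizer of $u_0$ acts on $V$ through $\SO(V)(K)$. Hence every $\SO(V)$--invariant on $V^N$ extends to an element of $R_N^H$, and so is the restriction of an element of $R^H$.

We now restrict the generators of $R^H$ given by Lemma \ref{lemma even case}, putting $u = u_0$ and taking $v_j \in V$. Norms and inner products restrict to elements of $P$. Each half trace generator has the form $\tr^+(v_{i_1} \cdots v_{i_k})$ with $k$ even and $k \ge n+1$, or $\tr^+(v_{i_1} \cdots v_{i_k} u)$ with $k$ odd and $k \ge n$. By the definition of the spin module of $V$, it restricts to $\tau_{\{i_1, \dots, i_k\}}$.
\end{proof}

\subsection{Minimality}
Indecomposable invariants of this kind were found by Domokos and Frenkel \cite{DF2}. For completeness, we prove the statement for our generators.

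\medskip
\noindent
{\em Completion of the proof of Theorem \ref{theorem FFT}.}
Only the last assertion remains. Put $\nu = m - 1$ in case (2) and $\nu = m$ otherwise, so that $\nu \ge 1$. Fix a listed generator, indexed by $I$. The lattice $\mathcal L$ of integral invariants that are multilinear in the $v_i$, $i \in I$, is spanned by this generator and by products of two or more inner products and listed generators. The decomposable elements of $K \otimes \mathcal L$ are spanned by those products.

Choose a basis $u_1, \dots, u_n$ of $\C \otimes V$ with $q(u_i) = 1$ and $B(u_i,u_j) = 0$ for $i \ne j$. If $|I|$ is even, evaluate at $(u_1, \dots, u_1)$. If $|I|$ is odd, so that $n$ is odd, evaluate at $(u_1, u_2, \dots, u_n, u_n, \dots, u_n)$.

On the complex spin module, a product of a nonempty proper subset of the $u_i$ has trace zero, because it anticommutes with one of the $u_j$. When $n$ is odd, $u_1 \cdots u_n$ acts as a scalar with square $\pm 1$. Hence the inner products take values in $2\Z$, and all the listed generators take values in $2^\nu \Z[\sqrt{-1}]$. The value of our fixed generator is $2^\nu$ times a unit.

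A product consisting of inner products alone has $|I|/2 \ge \nu + 1$ factors. So every one of the products above takes a value in $2^{\nu+1}\Z[\sqrt{-1}]$. Divide the evaluation by $2^\nu$ and reduce modulo $1 + \sqrt{-1}$. This gives a homomorphism $\mathcal L \to \mathbb F_2$ that kills the products but not the generator. Extending scalars to $K$ proves the assertion. \qed

\begin{remark}
Part (1) holds for every nondegenerate quadratic space of rank $n$ over a commutative ring. Such a space becomes split after a faithfully flat extension. The polynomials in part (1) descend because they are $\OO(V)$--invariant, and generation can be checked after the extension.
\end{remark}

\section{Cellularity of the centralizer algebras}

Let $n = 2m$ and $T = V^{\otimes r}$. For a commutative ring $K$, put
$$
E_r(K) = \End_{\OO(V)}(K \otimes T), \qquad E_r^+(K) = \End_{\SO(V)}(K \otimes T).
$$
The form $B$ is unimodular, so we can identify $f \in \End(T)$ with the multilinear form
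\begin{equation} \label{equation endomorphism as form}
(v_1, \dots, v_{2r}) \mapsto B^{\otimes r}\big(v_{2r} \otimes \cdots \otimes v_{r+1}, \ f(v_1 \otimes \cdots \otimes v_r)\big).
\end{equation}
The Brauer algebra $D_r(n)$ acts on $T$, a diagram acting as the product of the inner products along its strands.

By an {\em extended Brauer diagram} we mean a set partition of the $2r$ vertices into pairs and at most one block $I$ of even size greater than $n$. It acts as the product of the inner products over its pairs, multiplied by $\tau_I$ if there is a large block.

Let $\langle \, , \rangle$ be the bilinear form on $T$ for which the words are orthonormal, and let $f \mapsto f^*$ be the transpose with respect to it. On $\OO(V)$, transposition is $g \mapsto \theta g^{-1} \theta$, where $\theta \in \OO(V)$ interchanges $e_i$ and $f_i$ for all $i$. Hence $*$ preserves both centralizer algebras. It acts on Brauer diagrams by the usual flip.

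In this section we will prove the following theorem.

\begin{theorem} \label{theorem centralizer}
Let $n = 2m$, and let $K$ be any commutative ring.
\begin{enumerate}
\item $E_r(K) = K \otimes E_r(\Z)$, and this algebra is spanned by the extended Brauer diagrams.
\item The cokernel of $D_r(n) \to E_r(\Z)$ is zero for $r \le m$, and has exponent exactly $2^{r-m}$ for $r > m$. Over $K$, the Brauer algebra maps onto $E_r(K)$ if and only if $r \le m$ or $2$ is invertible in $K$.
\item The algebras $E_r(K)$ and $E_r^+(K)$ are cellular with respect to $*$.
\end{enumerate}
\end{theorem}

Over a field, cellularity of $E_r^+$ is an instance of the theorem of Andersen, Stroppel and Tubbenhauer \cite{AST} on tilting modules. We need a basis over $\Z$ that is permuted by $\sigma$, and we obtain it directly from Theorem \ref{theorem triangular}.

Write $E^+ = E_r^+(\Z)$. Let $\mathcal T(\la)$ be the set of paths of length $r$ and weight $\la$, regarded as elements of $T$. Call $(\mfs, \mft)$ a {\em pair of shape $\la$} if $\mfs, \mft \in \mathcal T(\la)$. Such pairs correspond bijectively to closed paths of length $2r$: follow $\mft$, and then retrace $\mfs$ backwards. The value of the form \eqref{equation endomorphism as form} on this closed path is the matrix entry $\langle \mfs, f \mft \rangle$.

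Let $\|\la\|$ be the Euclidean norm. Every dominant weight of $L(\gamma)$ other than $\gamma$ has norm smaller than $\|\gamma\|$. For a real number $\rho$, let $F_\rho$ be the ideal of those $f \in E^+$ whose image in $\C \otimes T$ is a sum of modules $L(\gamma)$ with $\|\gamma\| \le \rho$.

\begin{lemma} \label{lemma dual basis}
For each pair $(\mfs, \mft)$ there is a unique $c_{\mfs,\mft} \in E^+$ whose entry at $(\mfs,\mft)$ is $1$ and whose entries at all other pairs are $0$. The $c_{\mfs,\mft}$ with shape of norm at most $\rho$ form a basis of $F_\rho$. Moreover,
$$
c_{\mfs,\mft}^* = c_{\mft,\mfs}, \qquad \sigma c_{\mfs,\mft} \sigma = c_{\sigma \mfs, \sigma \mft}.
$$
\end{lemma}

\begin{proof}
An element of $F_\rho$ kills the weight space $T_\la$ when $\|\la\| > \rho$, so its entries at pairs of such shapes vanish. Consider the map that sends $f \in F_\rho$ to its entries at the remaining pairs. By Proposition \ref{proposition Littelmann}, this is a map between lattices of equal rank. To prove it bijective, we show that it is injective modulo every prime $p$.

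Let $f \in F_\rho \setminus pF_\rho$. Since $E^+/F_\rho$ is torsion free, $f \notin pE^+$. By Proposition \ref{proposition basis}, we can expand $f$ in the basis $\{b_\pi\}$. Take the greatest $\pi$ whose coefficient is prime to $p$. By Theorem \ref{theorem triangular}(2), the entry of $f$ at the pair corresponding to $\pi$ is prime to $p$. This pair must have shape of norm at most $\rho$, and injectivity follows.

For large $\rho$ we have $F_\rho = E^+$. This gives the existence and uniqueness of $c_{\mfs,\mft}$, and the case of general $\rho$ then gives the basis of $F_\rho$. The two identities follow from uniqueness.
\end{proof}

Let $M_\la \subseteq T_\la$ consist of zero and the vectors that are highest weight vectors in $\C \otimes T$. It is an $E^+$--module of rank $|\mathcal T(\la)|$.

\begin{lemma} \label{lemma multiplication}
The module $M_\la$ has a unique basis $\{z_\mfs : \mfs \in \mathcal T(\la)\}$ such that $\langle \mfu, z_\mfs \rangle = \delta_{\mfu, \mfs}$ for all $\mfu \in \mathcal T(\la)$. If $a \in E^+$ and $a z_\mfs = \sum_\mfu r_a(\mfu,\mfs) z_\mfu$, then
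$$
a \, c_{\mfs,\mft} \equiv \sum_{\mfu} r_a(\mfu,\mfs) \, c_{\mfu,\mft}
$$
modulo the span of the basis elements with shape of norm smaller than $\|\la\|$.
\end{lemma}

\begin{proof}
Put $\rho = \|\la\|$. If $\mu$ is dominant of norm $\rho$, then every element of $F_\rho$ maps $T_\mu$ into $M_\mu$. The vectors $c_{\mfs,\mft}(\mft)$ show that the coordinate map $M_\la \to \Z^{\mathcal T(\la)}$ is surjective. The ranks are equal, so it is bijective. This gives the basis $\{z_\mfs\}$.

Let $\mfv$ be any path of length $r$ whose weight $\mu$ has norm $\rho$. Comparing coordinates in $M_\mu$, we find $c_{\mfs,\mft}(\mfv) = \delta_{\mft,\mfv} z_\mfs$. Hence $\langle \mfu, a c_{\mfs,\mft} \mfv \rangle = \delta_{\mft,\mfv} \, r_a(\mfu,\mfs)$. Since $a c_{\mfs,\mft} \in F_\rho$, the congruence follows from Lemma \ref{lemma dual basis}.
\end{proof}

\noindent
{\em Proof of Theorem \ref{theorem centralizer}.}
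Part (1) is the multilinear case of Theorem \ref{theorem FFT}(1).

For part (2), there are no large blocks if $r \le m$. If $r > m$, then $2^{r-m}$ kills the cokernel, by Lemma \ref{lemma traces}(1). Evaluate all $2r$ variables at one vector $u$ with $q(u) = 1$. Every Brauer diagram takes the value $2^r$, while $\tau_{\{1, \dots, 2r\}}$ takes the value $2^m$. So the exponent is exactly $2^{r-m}$. The statement over $K$ follows from part (1).

It suffices to prove part (3) over $\Z$. Lemmas \ref{lemma dual basis} and \ref{lemma multiplication} show that $\{c_{\mfs,\mft}\}$ is a cellular basis of $E^+$, where a shape of smaller norm counts as greater.

The algebra $E = E_r(\Z)$ consists of the elements of $E^+$ that commute with $\sigma$. The sums over the $\sigma$--orbits of the $c_{\mfs,\mft}$ form a basis of it. We arrange them into cells of three types, omitting any cell with an empty index set.
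\begin{itemize}
\item For $\la_m > 0$, the cell $\la$ has index set $\mathcal T(\la)$ and elements $c_{\mfs,\mft} + c_{\sigma\mfs,\sigma\mft}$.
\item For $\la_m = 0$, the cell $\la^+$ is indexed by the $\sigma$--orbits in $\mathcal T(\la)$. The element attached to orbits $O, O'$ is $\sum_{\mfs \in O, \, \mft \in O'} c_{\mfs,\mft}$.
\item For $\la_m = 0$, the cell $\la^-$ is indexed by a set of representatives of the orbits of size two. Its elements are $c_{\mfs,\mft} + c_{\sigma\mfs,\sigma\mft}$.
\end{itemize}
We order the cells by norm as before, and in addition put $\la^+ > \la^-$.

These elements are the orbit sums, with one change. When $\la_m = 0$ and neither $\mfs$ nor $\mft$ is fixed by $\sigma$, the two orbit sums $c_{\mfs,\mft} + c_{\sigma\mfs,\sigma\mft}$ and $c_{\mfs,\sigma\mft} + c_{\sigma\mfs,\mft}$ have been replaced by the first one and their sum. So the elements form a basis of $E$, and $*$ interchanges their two indices.

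We check the multiplication rule for $a \in E$, working modulo shapes of smaller norm. We have $\sigma z_\mfs = z_{\sigma \mfs}$, so $r_a(\sigma\mfu, \sigma\mfs) = r_a(\mfu,\mfs)$. For cells of the first type, the rule now follows from Lemma \ref{lemma multiplication}.

Let $\la_m = 0$ and $M = M_\la$. By the same lemma we may identify $c_{\mfs,\mft}$ with $z_\mfs \otimes z_\mft \in M \otimes M$, with $a$ acting on the first factor. The orbit sums of the $z_\mfs$ form a basis of the $E$--submodule $M^\sigma$. Their tensor products are the elements of the cell $\la^+$, and the rule for that cell follows.

For the cell $\la^-$, fix $\mft$. The map
$$
z \mapsto z \otimes z_\mft + \sigma z \otimes \sigma z_\mft
$$
is $E$--linear, and it sends $M^\sigma$ into $M^\sigma \otimes M^\sigma$, which is the span of the cell $\la^+$. The $z_\mfs$, for $\mfs$ in the index set of $\la^-$, form a basis of $M/M^\sigma$. So, modulo the cell $\la^+$, the element $a$ acts on the cell $\la^-$ through its matrix on $M/M^\sigma$. This matrix does not depend on $\mft$. \qed

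\begin{remark}
Let $A = K^s$, with trivial involution and with trace taking even values $n_1, \dots, n_s$ on the standard idempotents. The $A$--Brauer algebra of \cite{GG} acts on tensor powers of $K \otimes (V_{n_1} \oplus \cdots \oplus V_{n_s})$, and it commutes with $\prod_j \OO(V_{n_j})$. The multilinear invariants of this product decompose into tensor products of those of the factors. By Theorem \ref{theorem FFT}, the full centralizer is therefore spanned by colored diagrams with at most one large block of each color.
\end{remark}

\begin{remark}
We have not determined whether the cell modules above are cyclic in the sense of \cite{GG}. Nor have we treated the centralizer algebra for odd $n$ in characteristic $2$. In that case $V$ is not self--dual, so Theorem \ref{theorem FFT} does not describe the endomorphisms of its tensor powers.
\end{remark}

\end{document}
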